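# Sharp Growth Rates of Standing-Wave Instabilities in One-Dimensional Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the small-amplitude growth rate of the instability of standing waves (SWs) in the discrete nonlinear Schrödinger lattice, for every wave number $0<Q<\pi$. For soft anharmonicity and amplitude $A$ it is $\gamma A^{2p}$, where $p$ is the integer part of $\pi/(\pi-Q)$ and the explicit coefficient $\gamma$ never vanishes. The same law governs periodic, quasiperiodic and chaotic SWs. At $Q=\pi-\pi/p$ it is replaced by rates of order $A^p$, whose ratio for the two families of SWs is $3/2$ for all $p\ge3$. For a dense set of modulationally stable wave numbers we also prove the instability in weakly coupled Klein-Gordon chains.

---

Whether a regular wave train survives a weak nonlinearity is a question common to fluids, optics and lattice dynamics. For travelling waves it is usually decided by the modulational instability [1], which in an anharmonic chain affects only part of the Brillouin zone [2]. In the defocusing continuum Schrödinger equation that instability is absent, and the periodic standing waves (SWs) are stable as well [3].

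Morgante, Johansson, Kopidakis and Aubry [4,5] found that lattices behave differently: small SWs are unstable for all wave numbers $Q\ne0,\pi$. For incommensurate SWs they located a resonance of some order $p$, and took its strength to be proportional to the $p$th Fourier coefficient of the squared wave. Lower harmonics contribute at the same order, however, and the sum might cancel. For Stokes waves the analogous sum is known to be nonzero only outside an exceptional set of depths, and it vanishes in deep water [6]. Moreover, a formal band crossing does not by itself produce spectrum of an aperiodic non-Hermitian operator. To our knowledge these two gaps have remained open, and sharp rates have been obtained only for single solitons [7].

Here we close both gaps and find the *maximal growth rate, with its prefactor, for every $Q$* in the discrete nonlinear Schrödinger (DNLS) equation. All contributions to the lowest resonance turn out to have the same sign. A determinant argument then converts the resonance into spectrum, with no arithmetic condition on $Q$ and no regularity assumption on the SW.

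We start from the Klein-Gordon (KG) chain
$$\ddot u_n+V'(u_n)=C_K(u_{n+1}+u_{n-1}-2u_n),\tag{1}$$
with analytic $V=u^2/2+\alpha u^3/3+\beta u^4/4+\dots$ and $\lambda=3\beta/2-5\alpha^2/3\neq0$. Put $\sigma=\operatorname{sign}\lambda$, $\Omega^2=1+(2-\sigma\mu)C_K$ and $u_n\simeq(2C_K/|\lambda|)^{1/2}\sigma^n\operatorname{Re}(\psi_ne^{-i\Omega t})$. In the slow time $\sigma C_Kt/2$, the limit $C_K\to0$ is the DNLS equation
$$i\dot\psi=(h+\mu)\psi+|\psi|^2\psi,\qquad (h\psi)_n=-\psi_{n+1}-\psi_{n-1}.\tag{2}$$

A SW is a bounded, real, nonzero stationary solution of (2). It has wave number $\kappa\in(0,\pi)$ if its sign changes have density $\kappa/\pi$. Thus $\kappa=Q$ for hard potentials, and $\kappa=\pi-Q$ for soft ones (the convention of [4]). Its amplitude is defined by
$$A^2=\sup_n\,(\psi_n^2-2\psi_n\psi_{n-1}\cos\kappa+\psi_{n-1}^2)/\sin^2\kappa .$$

Perturbations $ae^{-i\omega t}+b^*e^{i\omega^*t}$ obey $H(\omega)(a,b)^T=0$, where
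$$H(\omega)=h+\mu+\psi^2B-\omega J,\qquad B=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{3}$$
The spectrum is the set of $\omega$ for which $H(\omega)$ is not invertible on $\ell^2$. It is symmetric about both axes. It lies in $|\operatorname{Im}\omega|\le A^2$, since $A^2$ bounds the anti-Hermitian part of $JH(0)$. The growth rate $\Gamma$ is the maximum of $\operatorname{Im}\omega$ on the spectrum.

Let $p$ be the integer part of $\pi/\kappa$, and set $\eta=\pi-p\kappa$ and $E(k)=2\cos\kappa-2\cos k$. Starting from $c_0=1$, define positive numbers
$$F_j=\sum_{i+l=j-1}c_ic_l,\qquad T_j=\sum_{i+l+n=j-1}c_ic_lc_n,\qquad c_j=\frac{T_j}{4\sin j\kappa\,\sin(j+1)\kappa},\tag{4}$$
the last as long as $(j+1)\kappa<\pi$. For $p\ge2$ and $\eta>0$, define $q\in(0,\kappa)$ and $k_a,k_b,\omega_*$ by
$$\cos q\cos\eta=\cos\kappa,\qquad k_{a}=q+\eta,\quad k_b=q-\eta,\quad \omega_*=2\sin q\sin\eta .\tag{5}$$
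Finally, with $\mathbf x_0=(1,0)^T$, let
$$\mathbf y_j=B\sum_{l=1}^jF_l\mathbf x_{j-l},\qquad \mathbf x_j=[E(k_a+2j\kappa)-\omega_*J]^{-1}\mathbf y_j\ \ (j<p),\qquad \gamma=4^{-p}(\mathbf y_p)_2 .\tag{6}$$
This gives $\gamma=1/4$ for $p=1$ and $\gamma=1/(64\cos^3\kappa)$ for $p=2$.

**Theorem.** *Fix $\kappa$ and let $A\to0$.*

*(i) If $\eta>0$, then $\gamma>0$ and, uniformly over all SWs of wave number $\kappa$,*
$$\Gamma=\gamma A^{2p}(1+o(1)).\tag{7}$$
*This rate is reached by an oscillatory instability. The same holds for all SWs with $\mu=2\cos\kappa$, whether or not they have a wave number.*

*(ii) If $\kappa=\pi/p$ with $p\ge3$, the periodic SWs with nodes on sites (type H) and midway between sites (type E) have*
$$\Gamma_H=\sqrt{2pT_{p-1}}\,(A/2)^p(1+o(1)),\qquad \Gamma_E/\Gamma_H\to3/2.\tag{8}$$
*For $\kappa=\pi/2$, both rates are $\tfrac12A^2(1+o(1))$.*

*(iii) If $\kappa/\pi$ is rational, $p\ge2$ and $\eta>0$, then (1) has exact time-periodic SWs $u_n=(2C_K/|\lambda|)^{1/2}A[\cos Qn\cos\Omega t+o(1)]$ with a Floquet mode growing at the rate $\frac12C_K\gamma A^{2p}(1+o(1))$. Here $A$ and $C_K$ tend to zero independently.*

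The linearization of (2) is bounded and the remainder is quadratic, so $\Gamma>0$ also implies nonlinear instability under $\ell^2$ perturbations [8].

We first describe the SWs. Until we come to (ii), we assume $\eta>0$ and write $\varepsilon=A^{2p}$. Sturm comparison gives $\mu=2\cos\kappa+O(A^2)$. Consider
$$\chi(\theta+\Theta)+\chi(\theta-\Theta)=\mu\chi+\chi^3,$$
truncated to the odd harmonics up to $4p-1$, for an even function $\chi=r\cos\theta+$ higher harmonics. The divisors $E((2j+1)\kappa)=4\sin j\kappa\sin(j+1)\kappa$ are nonzero for $1\le j<2p$. The implicit function theorem therefore determines $\chi$ and $\Theta$, with $2\cos\Theta=\mu+3I/4+O(I^2)$, where $I=r^2$.

By induction, harmonic $2j+1$ is $r^{2j+1}$ times an analytic function of $I$. For $j<p$ its leading term is $2(-1)^jc_j(r/2)^{2j+1}\cos(2j+1)\theta$. (Sign-definite recursions of this kind are familiar from the semistandard map [9].) The discarded terms are $O(r^{4p+1})$. In the coordinates $(\psi_n,\psi_{n-1})=(\chi(\theta_n),\chi(\theta_n-\Theta))$, taken at $I=I_n$, the exact stationary equation thus becomes
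$$\theta_{n+1}=\theta_n+\Theta(I_n)+O(I_n^{2p}),\qquad I_{n+1}=I_n+O(I_n^{2p+1}),$$
with analytic remainders.

Moser's small twist theorem [10] applies to annulus maps $(\theta,y)\mapsto(\theta+\theta_*+\delta(y+g_1),\,y+\delta g_2)$ for which every encircling curve meets its image. It gives an invariant curve when $g_1,g_2$ are small in a fixed $C^l$ norm, uniformly in $\theta_*$ and $0<\delta\le1$. Our map has the intersection property, since it preserves area in the original variables. With $I=I_0+LI_0^{p+1/2}y$ it takes the required form up to constant factors, with $g_1=o(1)$ and $g_2=O(L^{-2})$.

For large fixed $L$, the orbit is therefore trapped between invariant curves in $1\le\pm y\le2$. We may now take $A^2=I_0$, which changes $A$ by a factor $1+o(1)$. Then $I_n=A^2+O(A\varepsilon)$, and the mean increment of $\theta_n$ is $\kappa$. Hence *every small SW satisfies, uniformly in $n$,*
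$$\theta_{n+1}-\theta_n=\kappa+O(A\varepsilon),\qquad \psi_n^2=\sum_{|j|\le p}f_je^{2ij\theta_n}+O(A\varepsilon),\tag{9}$$
$$\mu=2\cos\kappa-\tfrac34A^2+O(A^3),\quad f_0=\tfrac12A^2+O(A^4),\quad f_{\pm j}=(-1)^{j-1}F_j(A/2)^{2j}(1+O(A^2)).\tag{10}$$

Next we locate the resonances. For real $\omega_0$, call *roots* the momenta with $E(k)=\omega_0$ in the $a$ component and $E(k)=-\omega_0$ in the $b$ component. An $a$ root $k$ is linked to a $b$ root $k+2j\kappa$ when
$$\cos(k+j\kappa)\cos j\kappa=\cos\kappa,\qquad \omega_0=-2\sin(k+j\kappa)\sin j\kappa .\tag{11}$$
This is the resonance condition of [4]. For $\omega_0>0$ it requires $j\ne0$ and $|\cos j\kappa|>|\cos\kappa|$. Among $|j|\le p$ this leaves nothing if $p=1$. For $p\ge2$ it leaves only $\omega_0=\omega_*$, with the links $\pm k_a\to\pm k_b$ for $j=\pm p$.

Note that $|k_b|<\kappa<k_a<\kappa+\eta$, while the points $j\kappa$ with $|j|\le p$ are, modulo $\pi$, of the form $l\kappa$ or $\eta+l\kappa$ with $0\le l\le p$. So $k_a$ is never linked to $-k_a$. Distinct roots $k_b$ and $-k_b$ are linked only if $q=2\eta$, and then $|j|=p$.

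Eliminating the nonresonant modes couples the roots through the series $\mathcal V-\mathcal VR\mathcal V+\dots$. Here $\mathcal V=\psi^2B$, and $R$ inverts $h+\mu-\omega J$ on the nonresonant modes. A term containing $f_{j_1}\cdots f_{j_l}$ shifts momentum by $2\kappa\sum j_i$ and has order $2\sum\max(|j_i|,1)$ in $A$. At order $\varepsilon$, the link $k_a\to k_b$ thus involves only positive $j_i$ with sum $p$, as in the maximal-harmonic rule of [6]. For $1\le j<p$,
$$E(k_a+2j\kappa)\pm\omega_*\ \ge\ 4\sin j\kappa\,\sin(k_a+j\kappa)>0,\tag{12}$$
because $k_a+j\kappa\le\pi+q-\kappa<\pi$. All intermediate denominators are therefore positive, and so are the entries of $B$. By (10), every term has the sign $(-1)^{l-1}(-1)^{p-l}$. Recursion (6) sums these terms, so *the coupling is $(-1)^{p-1}\gamma\varepsilon$ to leading order, with $\gamma\ge4^{-p}F_p>0$.*

For commensurate SWs this leads directly to (iii). In (1) and in its linearization, all time harmonics except $e^{\pm i\Omega t}$ are nonresonant for small $C_K$, and we eliminate them by the implicit function theorem. With the scaling used for (2), and Floquet frequency $\sigma C_K\omega/2$, the reduced problems are analytic in $C_K^{1/2}$ and become the stationary equation (2) and the operator (3) at $C_K=0$. They are equivariant under lattice translations and reflection. By the half-period time shift, the first is odd in $\psi$ and the second is even. The second is Hermitian for real $\omega$.

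The SW bifurcates from a simple eigenvalue in the span of the sequences $\cos(2j+1)\kappa n$. By translation equivariance, its coefficient of $A^d$ contains only harmonics up to $d$. Likewise, the coefficient of $A^d$ in the linearization shifts momentum only by $2j\kappa$ with $2|j|\le d$. The denominator of $\kappa/\pi$ exceeds $2p$, so the coupling between $k_a$ and $k_b$ is divisible by $A^{2p}$ *for every small $C_K$*.

The Bloch class $k_a+2\kappa\mathbb Z$ contains no other root, because $q/\pi$ is irrational. Indeed, if $x\in(0,\pi/2)$ is a rational multiple of $\pi$, then $2\cos x$ is a unit times $1-\xi$, with $\xi\ne\pm1$ a root of unity. Its 2-adic valuation lies in $[0,\frac12]$ and equals $\frac12$ only for $x=\pi/4$. For rational $q/\pi$, the identity $(2\cos q)(2\cos\eta)=2(2\cos\kappa)$ would force $q=\eta=\pi/4$ and $\kappa=\pi/3$, for which $\eta=0$.

The Bloch problem thus reduces to an analytic $2\times2$ matrix, Hermitian for real arguments. At $A=C_K=0$ its diagonal is $(E(k)-\omega,\,E(k-2\eta)+\omega)$. Since $E'(k_a)+E'(k_b)=4\sin q\cos\eta\neq0$, both diagonal entries vanish at some real $(k_c,\omega_c)$ near $(k_a,\omega_*)$. At $k=k_c$ the determinant is
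$$-(\omega-\omega_c)^2(1+o(1))-\gamma^2\varepsilon^2(1+o(1)).$$
Rouché's theorem gives roots $\omega_c\pm i\gamma\varepsilon+o(\varepsilon)$, which proves (iii).

For general SWs there is no Bloch decomposition, and we work with operators on $\ell^2$. Let $U$ be multiplication by $e^{2i\theta_n}$. For a Fourier multiplier $g(k)=\sum g_ne^{ink}$, (9) gives
$$U^{-1}g(k)U=g(k+2\kappa)+O\Big(A\varepsilon\sum|ng_n|\Big).\tag{13}$$
Taking smooth cutoffs for $g$, we see that $U$ shifts momenta by $2\kappa$ to within any distance $w$, up to an error $O(A\varepsilon/w)$.

Fix $\omega_0>0$. Choose $\rho$ so that each root shifted by $2j\kappa$, $|j|\le p$, either equals a given root or lies more than $4\rho$ from it. Let $\Pi$ project on the *windows* of radius $\rho$ about the roots. For $\omega$ near $\omega_0$, $H(\omega)$ is invertible exactly when its Schur complement
$$S(\omega)=\Pi\,(h+\mu-\omega J+\mathcal V-\mathcal VR\mathcal V+\cdots)\,\Pi\tag{14}$$
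is, where $R=(1-\Pi)(h+\mu-\omega J)^{-1}$. The operator $S$ is holomorphic in $\omega$ and Hermitian for real $\omega$, with $\partial_\omega S=-J+O(A^4)$. By (13), terms whose total shift links no roots are $O(A\varepsilon)$.

Now take $p\ge2$ and $\omega_0=\omega_*$. Starting from the *inner windows* of radius $\rho/4$, all intermediate momenta avoid the discontinuities of $R$. We can then use (13) to move every $U$ to the left, and obtain on the inner windows
$$S=D+\varepsilon(U^pC_++U^{-p}C_-)+O(A\varepsilon),\qquad D=\operatorname{diag}(d_a,d_b).\tag{15}$$
The multipliers $d_{a,b}=\mu-2\cos k+2f_0\mp\omega+O(A^4)$ collect the terms of zero total shift. They are even in $k$, real for real $\omega$, and smooth on the inner windows. On the full windows, $S-D=O(A^4)$. The bounded smooth multipliers $C_\pm$ contain only the links listed after (11). Their entries for $\pm k_a\leftrightarrow\pm k_b$ tend to $(-1)^{p-1}\gamma$ at the roots.

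Define real $(k_c,\omega_c)$ by $d_a(k_c)=d_b(k_c-2\eta)=0$. By (10),
$$\cos(k_c-\eta)\cos\eta=\cos\kappa+A^2/8+O(A^3),$$
so $k_a-k_c$ is positive and of exact order $A^2$. Consequently
$$|k_c-2\eta|,\ |k_c-3\eta|\ \ge\ \mathrm{const}\cdot A^2\gg\varepsilon .\tag{16}$$
The nonlinear frequency shift thus lifts the accidental degeneracies at $q=\eta$ and $q=2\eta$.

To bound $\Gamma$ from below, put $\omega=\omega_c+\varepsilon\zeta$, with $\zeta$ in a small fixed disc about $i\gamma$. Then $\Lambda=(\varepsilon/D)^{1/2}=\operatorname{diag}(\Lambda_a,\Lambda_b)$ is holomorphic and uniformly bounded. It is $O(\varepsilon^{1/2})$ outside the inner windows. Near $k_c$ we have $\Lambda_a=O((1+|t|)^{-1/2})$, where $t=(k-k_c)/\varepsilon$.

In $\varepsilon^{-1}\Lambda S\Lambda-1$, all blocks are $o(1)$ except those between the inner $a$ and $b$ windows. This includes the link between $\pm k_b$ at $q=2\eta$. There $\Lambda_b$ decays on the scale $\varepsilon$ about $\pm(k_c-2\eta)$, and the shift misses by $2|k_c-3\eta|\gg\varepsilon$. Eliminating everything but the inner $a$ windows, we find that $H$ is invertible exactly when an operator $1-Y(\zeta)$ is, where $Y=\Lambda_aX\Lambda_a$ and $X$ is uniformly bounded.

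By the decay of $\Lambda_a$, it suffices to compute $Y$ for bounded $t$, where (13) applies with $w=\varepsilon$. The term joining $k_c$ to $-k_c$ at $q=\eta$ is $o(1)$ by (16). Hence, in operator norm,
$$Y=y+o(1),\qquad y=\frac{\gamma^2}{(v_at-\zeta)(v_bt+\zeta)},\tag{17}$$
with $v_{a,b}=E'(k_{a,b})$ and $v_a\ne0$. The multiplier $y$ is defined by this formula near $k_c$, by reflection near $-k_c$, and is zero elsewhere.

For $p=1$ we take $S=H$ and $d_{a,b}=\mu-2\cos k+2f_0\mp\omega$. Since $\cos\kappa<0$, the equation
$$d_a(k)+d_b(k+2\kappa)=4\cos\kappa\,[1-\cos(k+\kappa)]+\tfrac12A^2+O(A^3)=0$$
has a solution $k_c=-\kappa-x$, with $x$ and $\omega_c$ of exact order $A$. The coupling is $f_1\simeq\varepsilon/4$, and every other link misses by at least $2x\gg\varepsilon$. So (17) holds again, with $v_b=-v_a=2\sin\kappa$.

The operator $1-y$ is singular at $\zeta=i\gamma$, but a small perturbation can remove non-Hermitian spectrum. To exclude this we use a determinant per site, in the spirit of [11,12]. Let $\tau(Y)$ be a generalized limit of $(2N+1)^{-1}\sum_{|n|\le N}Y_{nn}$. This is a tracial state on the $C^*$-algebra generated by bounded multiplications and bounded multipliers, because their commutators with the cutoff to $|n|\le N$ have Hilbert-Schmidt norm $o(N^{1/2})$. For invertible $F$ one has $d\,\tau(\log|F|)=\operatorname{Re}\tau(F^{-1}dF)$ [11].

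Suppose that $1-Y$ is invertible throughout the disc for a sequence of SWs with $A\to0$. Then
$$\ell_A(\zeta)=\varepsilon^{-1}\big[\tau\log|1-Y|+\operatorname{Re}\tau(Y+Y^2/2)\big]\tag{18}$$
is harmonic. It is also uniformly bounded above, since $\log x\le x-1$ gives
$$\ell_A\le\varepsilon^{-1}\tau(Y^*Y)\le\varepsilon^{-1}\|X\|^2\tau(|\Lambda_a|^4)=O(1).$$

Take $\zeta$ off the curve on which $y=1$ for some real $t$. Along $Y_s=y+s(Y-y)$, $0\le s\le1$, the inverse of $1-Y_s$ stays bounded. The bracket in (18) has the derivative $-\operatorname{Re}\tau[(1-Y_s)^{-1}Y_s^2(Y-y)]=o(\varepsilon)$. Therefore, almost everywhere in the disc,
$$\ell_A\to\ell=\frac1\pi\int_{-\infty}^{\infty}\big[\log|1-y|+\operatorname{Re}(y+y^2/2)\big]dt .$$
By Harnack's theorem, $\ell$ agrees almost everywhere with a harmonic function. But the integrand is subharmonic in $\zeta$, and for every small $t$ it has a logarithmic singularity near $i\gamma$. The Laplacian of $\ell$ is thus a nonzero positive measure, a contradiction. As the disc was arbitrary, *the spectrum contains a point $\omega_c+i\gamma\varepsilon+o(\varepsilon)$*, with $\omega_c\gg\varepsilon$.

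For the upper bound, take a sequence of SWs with $A\to0$ and spectral points with $\operatorname{Im}\omega=\Gamma$. We may assume $\omega\to\omega_0\ge0$. These points lie on the boundary of the spectrum, so they are approximate eigenvalues. If $\omega_0>0$, let $x=(a,b)$ be a normalized approximate null vector of $S(\omega)$. The imaginary part of $\langle Jx,Sx\rangle$ gives, up to an arbitrarily small error,
$$(1+O(A^4))\,\Gamma\le2\,|\langle b,S_{ba}(\operatorname{Re}\omega)\,a\rangle|.\tag{19}$$
Unless $p\ge2$ and $\omega_0=\omega_*$, we have $S_{ba}=O(A\varepsilon)$, and so $\Gamma=o(\varepsilon)$.

At $\omega_*$ we get $\Gamma=O(\varepsilon)$, and hence $D(\operatorname{Re}\omega)x=O(A^4)$. Up to $o(1)$, $a$ is then supported within $A^3$ of the zeros $\pm k_1$ of $d_a$. By (15), $S_{ba}$ carries these two pieces to within $2A^3$ of $\pm(k_1-2\eta)$. If the two images are disjoint, $\|S_{ba}a\|\le\gamma\varepsilon\|a\|+o(\varepsilon)$. If they overlap, (16) implies $|d_b|\ge\mathrm{const}\cdot A^2$ on them, so $b$ is $o(1)$ there. Since $2\|a\|\|b\|\le1$, both cases give $\Gamma\le(\gamma+o(1))\varepsilon$.

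The case $\omega_0=0$ needs a separate treatment, because the phase and sliding modes of the SW amplify small errors. For $(a+b,a-b)$ we seek a $2\times4$ matrix $G(\theta)=(\mathbb 1\cos\theta,\ \mathbb 1\sin\theta)+$ higher harmonics and a $4\times4$ matrix $K$ with
$$G(\theta+\Theta)e^K+G(\theta-\Theta)e^{-K}=\begin{pmatrix}\mu+3\chi^2&-\omega\\-\omega&\mu+\chi^2\end{pmatrix}G(\theta),\tag{20}$$
truncated in the same way as $\chi$. Set $v=2\sin\kappa$. At $I=\omega=0$, $K=0$, the linearization of (20) is invertible: it sends $K$ to $vG'K$ and multiplies harmonic $l$ by $-E(l\kappa)$. So there is a unique small analytic solution, real for real $\omega$. As before, harmonic $2j+1$ of $G$ is $O(I^j)$.

By uniqueness, the reflection $\theta\to-\theta$ forces $vK=\begin{pmatrix}0&M_1\\-M_2&0\end{pmatrix}$. The exchange $a\leftrightarrow b$ makes the diagonal entries of $M_{1,2}$ even in $\omega$ and the others odd. At $I=0$ and $\mu=2\cos\kappa$, the dispersion relation gives $v(k-\kappa)=\omega-g\omega^2+\dots$, with $g=\cos\kappa/v^2$. The terms linear in $I$ follow by projecting (20) on the first harmonic. Thus
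$$M_1=\begin{pmatrix}-m-g\omega^2&\omega\\ \omega&\frac12I-g\omega^2\end{pmatrix},\qquad M_2=\begin{pmatrix}-\frac32I-g\omega^2&\omega\\ \omega&-g\omega^2\end{pmatrix},\tag{21}$$
where each term carries an analytic factor $1+O(W^2)$, with $W^2=I+|\omega|^2$.

The last entry of $M_2$ has no constant term, and the pinning constant $m$ is zero here. To see this, note that $(0,\chi)$ and $(\chi',0)$ solve the truncated equation (20) with $K=\omega=0$. Let $w$ be either solution, and let $\xi\in\mathbb C^4$ be its first harmonic. Apply (20) to $\xi$ and subtract the equation for $w$. The result is a homogeneous system for $(G\xi-w,K\xi)$ that is close to the invertible linearization, so $K\xi=0$.

The eigenvalues of $K$ are $\pm ik_+$ and $\pm ik_-$, where $v^2k_\pm^2$ are the eigenvalues of $M_1M_2$. We write
$$vk_\pm=\omega\,(z\pm\sqrt\Delta)^{1/2},\qquad z=\operatorname{tr}(M_1M_2)/2\omega^2.\tag{22}$$
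For $m=0$, both $z=1+O(W^2)$ and $\Delta=2g(I+2g\omega^2)+O(W^4)$ are analytic in $\omega^2$ and real for real $\omega$.

Represent the perturbation at sites $n$ and $n-1$ as $G(\theta_n)\xi_n$ and $G(\theta_n-\Theta)e^{-K}\xi_n$, with $I=I_n$. The exact eigenvalue problem becomes $\xi_{n+1}=[e^{K(I_n)}+O(\varepsilon^2)]\xi_n$. Multiply the first and fourth components of $\xi_n$ by $W/\omega$, taken at $I=A^2$. The lower bound gives $|\omega|\ge\gamma\varepsilon/2$, so the remainder becomes $O(A\varepsilon)$. By (21), replacing $I_n$ with $A^2$ also costs $O(A\varepsilon)$.

In the new variables $M_{1,2}=\omega\left[\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(W)\right]$, and $M_1M_2=\omega^2(z+N)$ with $N=O(W)$ and $N^2=\Delta$. A change of basis with bounded condition number therefore splits $vK$ into the blocks $\pm i\omega(z+N)^{1/2}$.

Suppose $g>0$ (that is, $p\ge2$), or $|\omega|\ge LA$ with $L$ large. Since $\operatorname{Im}\omega=O(A^2)$, we have $\operatorname{Re}\Delta\ge\mathrm{const}\cdot W^2$, so $N$ can be diagonalized with bounded condition number. A Neumann series then inverts the recursion on $\ell^2$ unless $\min|\operatorname{Im}k_\pm|=O(A\varepsilon)$. On the other hand, $k_\pm$ are real at $\operatorname{Re}\omega$, and $v\,dk_\pm/d\omega=1+o(1)$ between $\operatorname{Re}\omega$ and $\omega$. Hence $\Gamma=O(A\varepsilon)$, contrary to the lower bound.

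There remains $p=1$ with $|\omega|\le LA$. Triangularize $N$ unitarily and rescale one coordinate in each block by $A^{1/2}$. The recursion becomes diagonal up to $O(A^{5/2})$, so $\min|\operatorname{Im}k_\pm|=o(A^2)$. Here $vk_\pm=\omega\pm\omega\sqrt\Delta/2+O(A^3)$. With $x=2|g|(\operatorname{Re}\omega)^2$, this gives
$$\Gamma\le\tfrac12\sqrt{x\max(A^2-x,0)}+o(A^2)\le\tfrac14A^2+o(A^2).$$

This proves (7) at fixed wave number. If $\mu=2\cos\kappa$ is prescribed instead, (9) and (10) hold with $\kappa$ replaced by $\Theta(A^2)$, which is smaller by $O(A^2)$. We use this value in all shifts and keep the windows fixed. It raises $\eta$ and lowers $k_c-\eta$ further, so (16) persists and the rest of the proof is unchanged. This completes (i).

We now turn to $\kappa=\pi/p$ with $p\ge3$. The two SWs bifurcate from a simple eigenvalue among the even functions with $\chi(\theta+\pi)=-\chi(\theta)$ on the grid $\theta=\theta_0+\kappa n$. Type H has $\theta_0=\pi/2$ and type E has $\theta_0=(\pi+\kappa)/2$. A Bloch eigenvector with nonreal $\omega$ has $\|a\|=\|b\|$, so its limit as $A\to0$ must link an $a$ root to a $b$ root. Since (11) now has no solution with $\omega_0\ne0$ for any $j$, all nonreal spectrum tends to zero.

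On the grid, (20) can be solved with $\Theta=\kappa$ and no truncation. Thus (21) holds again, and a small $\omega$ belongs to the spectrum exactly when $k_+$ or $k_-$ is real. The only change is that $m\ne0$.

To find $m$, let $\theta_0$ be arbitrary and solve the stationary equation off its first harmonic. The lowest harmonic that coincides on the grid with the first is $\cos(2p-1)\theta=\cos(2p\theta_0-\theta)$. The $\sin\theta$ component of the residual is therefore
$$2(-1)^pT_{p-1}(A/2)^{2p-1}\sin2p\theta_0+O(A^{2p+1}).$$
Differentiate in $\theta_0$ at the SW and divide by $-A$. This yields an odd $w=\sin\theta+\dots$ with $(h+\mu+3\psi^2)w=m_0\sin\theta$. The subtraction argument after (21), now with a source term, gives $m=m_0(1+O(A^2))$, so
$$m=2p\,s\,T_{p-1}(A/2)^{2p-2}(1+O(A^2)),\tag{23}$$
where $s=-1$ for type H and $s=+1$ for type E.

Put $\nu=A|m|^{1/2}$, and first let $\omega=O(\nu)$. Measuring $\omega$ and $t=vk$ in units of $\nu$, the equation $\det(M_1M_2-t^2)=0$ tends to $(\omega^2+\frac32s-t^2)(\omega^2-t^2)=s\omega^2$, that is,
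$$\omega^2=t^2-s/4\pm\sqrt{1/16+st^2}.\tag{24}$$
For $s=1$, $\omega^2$ is real with minimum $-9/16$. For $s=-1$, $\omega$ is real when $|t|\le1/4$. For larger $|t|$, $2(\operatorname{Im}\omega)^2=\sqrt{t^4+3t^2/2}-t^2-1/4$ increases to $1/2$. By Hurwitz's theorem, $\liminf\Gamma/\nu$ is at least $3/4$ for type E and $1/2$ for type H, and this range of $\omega$ gives nothing larger.

It remains to bound sequences with $\nu\ll|\omega|\ll1$. By (21), $vk_\pm=\mathcal A\pm\sqrt{\mathcal B}$, where $\mathcal A$ and $\mathcal B$ are holomorphic, real for real $\omega$, and satisfy
$$\mathcal A=\omega(1+o(1)),\qquad 4\mathcal B=(m+2g\omega^2)(I+2g\omega^2)+o\big((|m|+|\omega|^2)W^2\big).$$
In particular $\sqrt{\mathcal B}=o(\omega)$, so spectral points have $\operatorname{Im}\omega=o(\omega)$. Cauchy's estimate for $\mathcal A'$ then gives $\operatorname{Im}\omega=(1+o(1))|\operatorname{Im}\sqrt{\mathcal B}|$.

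If $|\omega^2/m|\to\infty$, then $g>0$ makes $\sqrt{\mathcal B}$ holomorphic near $\omega$, real on the real axis, and of derivative $o(1)$. So $\omega$ is real. If instead $\omega^2=O(m)$, then $\operatorname{Im}\omega=O(\nu)$ and $4\mathcal B=I[m+2g(\operatorname{Re}\omega)^2]+o(\nu^2)$, so $\operatorname{Im}\omega\le\nu/2+o(\nu)$. Hence $\Gamma_H\simeq\nu/2$ and $\Gamma_E\simeq3\nu/4$, which by (23) is (8).

Finally, $\kappa=\pi/2$ is exactly solvable, since $\omega^2$ ranges over the spectrum of $(h+\mu+\psi^2)(h+\mu+3\psi^2)$. Let $t\in[-2,2]$. Type H is $\psi=A(1,0,-1,0,\dots)$ with $\mu=-A^2$, and has $\omega^2=t^2+A^4/2\pm A^2\sqrt{A^4/4-t^2}$. Type E is $\psi=A(1,1,-1,-1,\dots)/\sqrt2$ with $\mu=-A^2/2$, and has $\omega^2=t(t+A^2)$. Both give $\Gamma\simeq A^2/2$, and the theorem is proved.

In conclusion, the exponent of the growth rate of small DNLS SWs follows a staircase in the wave number, with a prefactor that never vanishes. Commensurability affects the leading rate only at the steps $\kappa=\pi/p$. In particular, although [4] describes commensurate SWs as unstable to first order, their growth rate is $o(A^2)$ whenever $\kappa<\pi/2$, so they share the quasi-stability found there for incommensurate SWs. Our asymptotics are for fixed $\kappa$, and the crossover near the steps is not treated. For the full KG chain, the upper bound on the growth rate and the wave numbers outside (iii) remain open.
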